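\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\WW}{\mathcal W}

\begin{document}
\title[The entropy of the R\"ossler attractor]{The topological entropy of the R\"ossler attractor for large $c$: collapse and unbounded growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, to leading order, the topological entropy of the R\"ossler attractor for any fixed $b>0$ and large $c$. The attractor exists until $a$ nearly reaches an explicit constant $a_*\approx0.3835$. At $a=a_*-c^{-\sigma}$ with $1/6<\sigma<2/3$, its Poincar\'e map has entropy $(\sigma-1/6+o(1))\log c$, which is unbounded, while the entropy of the flow tends to $a_*(1-\frac1{6\sigma})$. The attractor is also chaotic for some $a$ of order roughly $c^{-2/3}$. Between these two regimes it is a single periodic orbit, so the entropy is not monotone in $a$. No computer assistance is used.
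\end{abstract}
\maketitle

\section{Introduction.}

Topological entropy measures how fast the number of distinguishable orbits grows with time. In the quadratic family it is a monotone function of the parameter \cite{MT}, and its level sets are connected in families of real polynomials with real critical points \cite{BvS}. For dissipative maps of the plane, orbits are destroyed as well as created near nondegenerate homoclinic tangencies \cite{KKY}. For concrete differential equations, most of what is known consists of lower bounds verified by computer.

We study the R\"ossler system \cite{Ros}
\begin{equation}\label{eq:ros}
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b+z(x-c).
\end{equation}
Simulations show that its return map gains branches as $a$ increases \cite{LDM,BBS12}, until typical orbits escape \cite{BBS14}. Computer-assisted proofs give positive entropy at the classical parameters \cite{Z} and SRB measures at nearby ones \cite{Caby}. Analytic work includes periodic orbits and tori near zero-Hopf points \cite{CNV}, and chaos under an assumed heteroclinic connection \cite{Igra}.

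The closest work is that of Wilczak, Serrano and Barrio \cite{WSB}. For $b=0.2$, $c=15$ and $0.12\le a\le0.3659$ they validate a trapping region, five saddle-node bifurcations, and symbolic dynamics on $2$ to $13$ symbols. They propose that these are the first steps of an unbounded growth of entropy, modelled by a sine map of increasing frequency. They also ask what becomes of the monotonicity of entropy for continuous-time systems. Their method produces finitely many symbols and no upper bound on entropy.

We settle both questions for every fixed $b>0$ and all large $c$.
\begin{itemize}
\item The growth is unbounded as $c\to\infty$. The entropy of the Poincar\'e map on the attractor obeys an explicit asymptotic law and reaches $(\frac12+o(1))\log c$.
\item The entropy of the flow stays bounded during this growth, and we compute its limit.
\item Monotonicity fails on a large scale. As $a$ increases the attractor is chaotic, then periodic, then chaotic again. In particular, for fixed $a\in(0,a_*)$ and $b>0$, it is a periodic orbit for all large $c$.
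\end{itemize}

Several ingredients are classical. The slow-fast reading of \eqref{eq:ros} is R\"ossler's, and the logarithmic winding near a saddle-focus is Shilnikov's \cite{Sh}. We use the ideas of adiabatic variables and delayed loss of stability \cite{AKN}, in a range of energies where we have to prove the estimates directly. Fowler and McGuinness \cite{FM} derived a return map for the Lorenz equations by formal asymptotics in a similar spirit. The main new step is a two-sided bound on the derivative of a passage that contains roughly $\sqrt c$ large oscillations.

Section~\ref{sec:toy} describes the mechanism, Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them.

\section{Toy model -- a bouncing ball.}\label{sec:toy}

Throughout, $L=\log c$. For $x<c$ the variable $z$ is small, and $(x,y)$ follows the linear focus
\begin{equation}\label{eq:lin}
\dot x=-y,\qquad \dot y=x+ay.
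\end{equation}
Write $a=2\sin\phi$. Half a turn multiplies points of the $x$-axis by $-\kappa$, where $\kappa=e^{\pi\tan\phi}$. The solution through $(c,0)$ has $y=ce^{t\sin\phi}\sin(t\cos\phi)/\cos\phi$. It crosses the negative $x$-axis at $x_*=-\kappa c$ and reaches its lowest point when $t\cos\phi=\phi+3\pi/2$. At that point
\begin{equation}\label{eq:eps}
x=-ay=(1-\varepsilon)c,\qquad 1-\varepsilon=2\sin\phi\;e^{(\phi+3\pi/2)\tan\phi}.
\end{equation}
The last expression increases from $0$ with positive derivative. Let $a_*\approx0.3835$ be the value of $a$ at which $\varepsilon=0$, and put
\begin{equation}\label{eq:Lambda}
\Delta=a_*-a,\qquad \Lambda=\frac{1}{c^{1/6}\,a^{1/4}\,\Delta}.
\end{equation}
For $0<a<a_*$, the numbers $\varepsilon$ and $\Delta$ are comparable and $\kappa<2$. At $a=a_*$ the lowest point is $(c,-c/a)$, which to leading order lies below the outer equilibrium of \eqref{eq:ros}.

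The rest of this section is heuristic and is not used in the proofs. Near the wall $x=c$, with $v=-y$, the variable $w=\log z$ satisfies $\ddot w\approx v-e^w$. This describes a ball pushed against a soft ceiling. The constant $b$ acts as a floor and keeps the height of the bounces close to a multiple of $L$. One bounce takes time about $v^{-1/2}$, up to logarithms.

Meanwhile $v$ decreases at the rate $d=c-av$, from $v_0\approx c\sqrt a$, where $d_0\approx c\Delta$, down to $0$. The orbit then leaves the wall, and the phase of its last bounce selects a point in an interval of length about $c^{1/3}$. The return map should thus resemble
$$x\mapsto x_*+c^{1/3}F(n(x)),$$
where $F$ is periodic and $n(x)$ counts the bounces. Since $|dn/dv_0|\approx\sqrt{v_0}/d_0$ and $|dv_0/dx|\approx a^{-1/2}$, this is a map of sine type whose slope is about $\Lambda$. It contracts if $\Lambda\ll1$ and has about $\Lambda$ full branches if $\Lambda\gg1$.

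\section{The main results.}\label{sec:main}

Fix $b>0$. As in \cite{WSB}, let $P_a$ be the first return map to $\Pi=\{y=0,\ x<0\}$, in the coordinates $(x,z)$. All statements hold for $c\ge c_0(b)$.

\begin{theorem}\label{thm:trap}
Let $L/c\le a\le a_*-c^{-2/3}L^3$. Then $P_a$ is defined and smooth on
$$\TT_a=[x_*-c^{1/3}L^2,\,-1]\times[0,b/c],$$
and $P_a(\TT_a)\subset\operatorname{int}\TT_a$.
\end{theorem}

We call $\II_a=\bigcap_{n\ge0}P_a^n(\TT_a)$ the attractor, and write $h(a)$ for the topological entropy of $P_a$ on it. Logarithms are natural.

\subsection{The entropy law.}

\begin{theorem}\label{thm:law}
There is $C=C(b)$ such that the following hold whenever
\begin{equation}\label{eq:range}
c^{-2/3}L^3\le a\le a_*-c^{-2/3}L^3 .
\end{equation}
\begin{enumerate}
\item $\big|h(a)-\max(0,\log\Lambda)\big|\le CL^{3/4}$.
\item If $\Lambda\le e^{-CL^{3/4}}$, then $\II_a$ is a single attracting fixed point.
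\item If $N=\lfloor\Lambda e^{-CL^{3/4}}\rfloor\ge2$, then a compact invariant subset of $\II_a$ is semiconjugate onto the full shift on $N$ symbols. Moreover $P_a$ has at least $N$ fixed points, and for each $z\in[0,b/c]$ the function $x\mapsto\pi_xP_a(x,z)$ has at least $N-1$ turning points.
\end{enumerate}
\end{theorem}

At the right end of \eqref{eq:range} there are $c^{1/2-o(1)}$ symbols, and $h=(\frac12+o(1))\log c$.

\subsection{The entropy of the flow.}
Let $h_{\rm flow}(a)$ be the entropy of the time-one map of \eqref{eq:ros} on the union of the orbits through $\II_a$.

\begin{theorem}\label{thm:flow}
Uniformly for $a_*/2\le a\le a_*-c^{-2/3}L^3$,
$$h_{\rm flow}(a)=a_*\max\Big(0,\ 1-\frac{\log c}{6\log(1/\Delta)}\Big)+O(L^{-1/4}).$$
The supremum of $h_{\rm flow}$ over this range tends to $3a_*/4$ as $c\to\infty$.
\end{theorem}

\subsection{Failure of monotonicity.}

\begin{theorem}\label{thm:mono}
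Let $k_0=\big(\frac32\log\frac{c}{4\pi b}\big)^{1/3}$ and $a_1=2/(\pi k_0c^{2/3})$. For every $\epsilon>0$ and all sufficiently large $c$,
$$h(a_1)\ge\log\frac{1+\sqrt5}2,\qquad h(a)=0\quad\text{for }\ c^{-2/3+\epsilon}\le a\le a_*-c^{-1/6+\epsilon}.$$
Hence neither $h$ nor $h_{\rm flow}$ is a monotone function of $a$.
\end{theorem}

\section{Proofs of the main results.}\label{sec:proofs}

Constants $C$ depend only on $b$ and may change from line to line. The symbols $O$, $o$ and $\asymp$ refer to $c\to\infty$ and are uniform in $a$ and in the initial point. Put
$$\xi=x-c,\qquad v=-y,\qquad d=c-av,\qquad V=c^{2/3}\sqrt L .$$
The system becomes
\begin{equation}\label{eq:wall}
\dot\xi=v-z,\qquad \dot v=-d-\xi,\qquad \dot z=b+\xi z .
\end{equation}
We use two consequences of the last equation without comment. First, $\xi\ge-Cc$ on all orbits considered, so $z\ge1/(Cc)$ from time $1/c$ on. Second, each return considered below ends with a time interval of length $\asymp1$ spent in $\{x\le-1/2\}$ with $z\le C$. Hence the return point has $0<z<b/c$. We also put
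$$\RR=[x_*-c^{1/3}L^2,\ x_*+c^{1/3}L^2]\times[0,b/c].$$

\subsection{Approach to the wall and exit from it.}
On a turn of \eqref{eq:lin} between two crossings of the negative $x$-axis, let $I(x,y)$ be the abscissa at which the turn crosses the positive $x$-axis. Thus $I=\kappa|x|$ at the beginning of the turn and $I=|x|/\kappa$ at its end. The function $I$ is smooth and homogeneous of degree one, and $\nabla I$ is orthogonal to the field \eqref{eq:lin}. With $r=|(x,y)|$, along solutions of \eqref{eq:ros} we have
\begin{equation}\label{eq:I}
\dot I=-z\,\partial_xI,\qquad |\nabla I|\asymp1,\qquad |\partial_yI|\asymp|y|/r,\qquad \nabla^2I=O(1/r).
\end{equation}
Also $I-x\asymp y^2/r$ for $x>0>y$, and $I=x+(1+o(1))y^2/(2c)$ when $\xi,y=o(c)$.

\begin{lemma}\label{lem:approach}
Let $a$ be as in Theorem~\ref{thm:trap}. For the orbit of $(x_0,z_0)\in\TT_a$, one of the following occurs during the first turn.
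\begin{itemize}
\item[(A)] It returns to $\Pi$ with $(1+a)|x_0|\le|x|<\kappa c$.
\item[(B)] It reaches a point with $v=V$, $|\xi|\le Cc^{1/3}L$ and $z\le C$.
\item[(C)] It reaches an \emph{entry point}, that is, a point with $\xi=-\sqrt{vL}$, $V\le v\le Cc$, $d\ge c\Delta/C$ and $z\le C$.
\end{itemize}
If $(x_0,z_0)\in\RR$ and \eqref{eq:range} holds, then {\rm(C)} occurs, and the entry values satisfy $v_0\asymp c\sqrt a$ and $d_0\asymp c\Delta$.
\end{lemma}

\begin{proof}
While $\xi<0$ we have $\dot z\le b$. So $z\le C$, and $(x,y)$ stays within $O(1)$ of the linear orbit. If $|x_0|\le c/4$, then $z=O(1/c)$ and this distance is $O(1/c)$. The maximum of $x$ on the linear turn is $\kappa|x_0|$. If it is at most $c-c^{1/3}$, the orbit returns at $\kappa^2x_0$, up to these errors. Since $\kappa^2\ge1+\pi a$ and $a\ge L/c$, this gives (A).

Otherwise the orbit crosses $x=0$ with $v\asymp c$. Follow it until $v=V$ or $\xi=-\sqrt{vL}$. In the first case, $I\ge c-2c^{1/3}$ gives (B). In the second, \eqref{eq:eps} and homogeneity give $d\ge\varepsilon c-O(c^{1/3}L^2)$, which is (C).

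In the last situation of the lemma, $I-c\asymp ac\ge c^{1/3}L^3$. This excludes (A) and (B), and $I-x\asymp v^2/c$ gives $v_0\asymp c\sqrt a$. To bound $d_0$ from above we may assume that $\Delta$ is small. The entry point then has horizontal distance $O(c\Delta+\sqrt{cL})$ from the lowest point of the linear orbit. Hence $d_0=\varepsilon c+O(c\Delta^2+c^{1/3}L^2)$.
\end{proof}

Near the end of the wall we use the variables $X=c^{-1/3}\xi$, $Y=c^{-2/3}v$, $Z=c^{-2/3}z$ and the time $\tau=c^{1/3}t$:
\begin{equation}\label{eq:inner}
X'=Y-Z,\qquad Y'=-1+ac^{-1/3}Y-c^{-2/3}X,\qquad Z'=XZ+b/c .
\end{equation}
Here $Y'=-1+o(1)$ as long as $X$ and $Y$ are bounded by powers of $L$.

\begin{lemma}\label{lem:exit}
Suppose that at some moment
$$\sqrt L\le Y\le2\sqrt L,\qquad |X|\le CL,\qquad c^{-3}\le Z\le CL^2.$$
Then the orbit returns to $\Pi$ within time $O(1)$, at a point with $x=x_*+O(c^{1/3}L)$. A variation of the given point changes the return point by at most
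$$c^{1/3}e^{O(L^{3/4})}\big(|\delta X|+|\delta Y|+|\delta\log Z|\big).$$
\end{lemma}

\begin{proof}
Put $H=X^2/2+Z+Y(L-\log Z)$. While $Y\ge0$ and $Z\le c$,
$$H'=Y'(L-\log Z)+\frac bc\Big(1-\frac YZ\Big)\le\frac bc .$$
So $X^2+2Z\le CL^2$ until $Y=0$. Afterwards $\sqrt{1+X^2+2Z}$ grows at rate at most $|Y|+b/c$, while $X'\le Y$. Choose a constant $C_1$ such that $X\le-L$ for $Y\le-C_1\sqrt L$, and let $t_2$ be the moment when $Y=-2C_1\sqrt L$.

Up to $t_2$ we have $X=O(L)$ and $Z=O(L^2)$, and the elapsed $\tau$-time is $O(\sqrt L)$. Integrating the first equation of \eqref{eq:inner} gives $\int Z\,d\tau=O(L)$. During the final stretch with $X\le-L$, the variable $z$ decays to $O(c^{-1/3})$. After $t_2$ the variable $\xi$ decreases until the return, so $z$ remains $O(c^{-1/3})$. Since $I=c+O(c^{1/3}L)$ at $t_2$, the first assertion follows from \eqref{eq:I}.

Let $w=\log z$. The variational equations are
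$$\delta X'=\delta Y-Z\delta w,\qquad \delta w'=\delta X-\frac b{cZ}\delta w,\qquad \delta Y'=o(1)(|\delta X|+|\delta Y|).$$
The norm $|\delta X|+|\delta Y|+L^{1/4}|\delta w|$ has logarithmic growth rate at most $2+L^{1/4}+L^{-1/4}Z$. The integral of this rate up to $t_2$ is $O(L^{3/4})$.

Let $n$ be the value of the norm at $t_2$. There $\delta I=O(c^{1/3}\sqrt L\,n)$, by \eqref{eq:I}. After $t_2$ we have $\delta\dot z=\xi\delta z+z\delta x$ with $\xi\le-c^{1/3}$ and $z=O(c^{-1/3})$. Therefore $|\delta x|+|\delta y|=O(c^{2/3}n)$ and $\delta z=O(n)$, and $\delta I$ changes by $O(n)$. The return time varies by $O(c^{-1/3}n)$, which changes $I$ and $z$ by a further $O(n)$. Since $x=-\kappa I$ at the return, the bound follows.
\end{proof}

\subsection{Motion along the wall.}
For $v>0$ define
$$p=\frac{\xi}{\sqrt v},\qquad \zeta=\frac zv,\qquad \chi=\frac{p^2}2+\zeta,\qquad E=\chi-\log\zeta,\qquad g=\frac{d}{v^{3/2}} .$$
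Then \eqref{eq:wall} gives
\begin{equation}\label{eq:E}
\dot E=\frac{d+\xi}{v}(\chi-1)-\frac bz+\frac bv .
\end{equation}
We work in the region
$$\WW=\{0.9L\le E\le3L,\quad V/2\le v\le Cc,\quad d\ge c^{1/3}\}.$$
In it $\chi=O(L)$ and $\log z=O(L)$. The small parameter is $\gamma=c\sqrt L\,v^{-3/2}$, and it satisfies
\begin{equation}\label{eq:gamma}
c^{-1/2}/C\le\gamma\le CL^{-1/4},\qquad g+v^{-1/2}\le C\gamma/\sqrt L .
\end{equation}

A level curve of $E$ in the $(p,\zeta)$-plane is an oval. Define $s$ by $\tanh s=-p/\sqrt{2\chi}$, so that
$$\zeta=\chi/\cosh^2s,\qquad E=\chi-\log\chi+2\log\cosh s .$$
The \emph{spike} is the upper arc of the oval on which $\chi>1$ and $|s|\le0.3L$. There $\chi\asymp L$ and $\zeta\ge c^{-0.6}$. The remaining arc is the \emph{flight}. There $\zeta\le CLc^{-0.6}$ and $|p|\le p_E$, where $p_E\asymp\sqrt L$ and $dp_E/dE=O(L^{-1/2})$. Direct differentiation gives
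$$\dot s=\sqrt v\,\frac{\chi-1}{\sqrt{2\chi}}-\frac b{2z}\tanh s,\qquad
\dot p=\sqrt v\Big(1-\zeta+\frac{pg}2+\frac{p^2}{2v}\Big).$$
Thus $\dot s\asymp\sqrt{vL}$ on spikes and $\dot p\asymp\sqrt v$ on flights. An orbit in $\WW$ runs through spikes and flights alternately, and crosses their endpoints transversally.

A \emph{cycle} is a spike together with the following flight. Its duration is $T\asymp\sqrt{L/v}$. During a cycle $\int|\xi|\,dt=O(L)$, so $v$, $d$ and $\gamma$ change by factors $1+o(1)$. Put
$$\eta=\int_{\rm cycle}\frac dv\,dt\asymp g\sqrt L\le C\gamma .$$

We take $\vartheta=s$ as the independent variable on spikes, and $\vartheta=p$ on flights. Define
$$\begin{array}{lll}
A=\sqrt{2\chi}/(\chi-1),& B=0&\text{on spikes},\\[2pt]
A=(1+pg/2)^{-1},\quad& B=bv^{-3/2}Ae^{E-p^2/2}\quad&\text{on flights}.
\end{array}$$
Then $\sqrt v\,dt=A\,d\vartheta$ up to a relative error $O(c^{-0.4})$. With $\chi$ replaced by $p^2/2$ on flights, we obtain
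\begin{equation}\label{eq:slow}
\frac{d\log v}{d\vartheta}=-gA+R_1,\qquad \frac{dE}{d\vartheta}=gA(\chi-1)-B+R_2 .
\end{equation}

Call a quantity \emph{negligible} if it is $O(c^{-1/10}L^C\gamma)$. The integral of $|R_i|$ over a cycle is negligible. Indeed, the omitted terms are of four kinds.
\begin{itemize}
\item The terms with $\xi$ in $d+\xi$, and the term $b/v$, have integral $O(L^2/v)$.
\item On a spike, $b/z$ has integral $O(c^{0.6}T/v)=O(c^{-0.4}\gamma)$.
\item On a spike, the second term of $\dot s$ causes a relative error $O(c^{-0.4})$ in terms whose integral is $O(\gamma L)$.
\item On a flight, $\zeta$ and $p^2/v$ cause errors $O(Lc^{-0.6})$ in coefficients of terms whose integral is $O(L)$. For the term $B$, this last bound follows from \eqref{eq:E} and $E=O(L)$.
\end{itemize}
The same bounds hold for the first derivatives of $R_i$ in $E$ and $\log v$ at fixed $\vartheta$. This is because $\chi$ and $\zeta$ have bounded logarithmic derivatives, and
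\begin{equation}\label{eq:dg}
v\,\partial_vg=-\tfrac32g-av^{-1/2}=O(\gamma/\sqrt L).
\end{equation}

The integral of $gA(\chi-1)$ over a cycle is $\asymp\eta L$. Its negative part comes from $|p|<\sqrt2$ on the flight and is $O(g)$. Finally, $m=e^{-E}$ satisfies
\begin{equation}\label{eq:m}
\frac{dm}{d\vartheta}=-m\big(gA(\chi-1)+R_2\big)+mB ,
\end{equation}
where the source $mB=bv^{-3/2}Ae^{-p^2/2}$ has integral $O(v^{-3/2})$ over a flight.

\begin{lemma}\label{lem:wall}
From an entry point the orbit stays in $\WW$ until $v=V/2$. At time $t$ after the entry,
\begin{equation}\label{eq:sums}
\log\frac d{d_0}=at+o(1),\qquad \sum\eta=\log\frac{v_0}v+o(1),\qquad \sum\gamma=O(L),\qquad m\le\frac{C\sqrt L}c .
\end{equation}
The sums run over the cycles completed so far.
\end{lemma}

\begin{proof}
At the entry $1/(Cc)\le z\le C$ and $p^2=L$. So the point lies on a flight in $\WW$, with $m\le Cc^{-7/6}$ and $E\le2.5L+C$. We establish the estimates for as long as the orbit remains in $\WW$, and then check that it cannot leave $\WW$ early.

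Suppose first that $d\le c^{0.6}$, so that $a\asymp1$ and $v\asymp c$. The function $D=d-a\log z$ satisfies
$$\dot D=aD+a^2\log z-ab/z .$$
By \eqref{eq:E}, $\int_0^tb/z=O(L+t)$. Hence $e^{-at}D=d_0+O(L)$. Since $d_0\ge c^{1/3}L^3/C$, we get $d=(1+o(1))d_0e^{at}$.

Once $d\ge c^{0.6}$, we have $|\xi|\le c^{-0.09}d$. Thus $\dot v=-d(1+O(c^{-0.09}))$ and $\dot d=ad(1+O(c^{-0.09}))$. This proves the first formula. It also shows that $t=O(L)$ and that $\sum\gamma\asymp\int(c/v)\,dt=O(L)$. The second formula follows because $\int|\xi|/v\,dt=o(1)$.

In particular, the sum of negligible quantities over all cycles is $o(1)$. The integral of $gA(\chi-1)+R_2$ between any two moments is therefore at least $-C$. By \eqref{eq:m},
$$m\le C\Big(c^{-7/6}+\sum v^{-3/2}\Big)\le C\sqrt L/c ,$$
so $E\ge L-O(\log L)$. Whenever $p=0$ on a flight, $E\le\log(v/z)+1\le2L+C$. Between consecutive such moments, $E$ increases by at most $C\gamma L=o(L)$. Thus the orbit can leave $\WW$ only through $v=V/2$.
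\end{proof}

\subsection{Proof of Theorem~\ref{thm:trap}.}
In case (A) of Lemma~\ref{lem:approach}, the orbit returns to $\operatorname{int}\TT_a$. In case (B), Lemma~\ref{lem:exit} applies. In case (C), Lemma~\ref{lem:wall} brings the orbit to $v=V$ with $\xi^2+z\le CVL$, so Lemma~\ref{lem:exit} applies again. In these two cases the orbit returns to $\operatorname{int}\RR$. Every return is transversal, because $\dot y=x<0$ on $\Pi$. \qed

\medskip
Under \eqref{eq:range} we have also shown that $P_a(\RR)\subset\operatorname{int}\RR$. Case (A) can be repeated only boundedly many times for given $a$ and $c$. Hence $\II_a\subset\RR$.

\subsection{The derivative of the passage.}
For each cycle put
$$\rho=1-\exp\Big(-\int B\,d\vartheta\Big),\qquad \mu=\rho+aT .$$
The number $\rho$ is the fraction of a variation of $E$ that the floor erases in one flight. The next lemma says that this damping, together with the instability $aT$, dominates the drift $\eta$.

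\begin{lemma}\label{lem:damp}
For every cycle in Lemma~\ref{lem:wall}, $\gamma\le C\mu$ and $\eta\le CL^{-1/4}\mu$. Moreover, $\sum\rho=O(L^2)$.
\end{lemma}

\begin{proof}
The last claim follows from $\rho\le\int B$, \eqref{eq:slow} and \eqref{eq:sums}. If $d\le cL^{-1/4}$, then $a\asymp1$, $\gamma\asymp T$ and $\eta\le CL^{-1/4}T$, as required. It remains to prove that $\rho\ge L^{1/4}\gamma/C$ when $d\ge cL^{-1/4}$.

Let $m_n$ be the value of $m$ at $p=0$ on the $n$-th flight. If $\int_0^1B\,dp\le1$, then $m\le Cm_n$ for $0\le p\le1$, and so $\int_0^1B\,dp\ge v^{-3/2}/(Cm_n)$. In either case,
\begin{equation}\label{eq:rho}
\rho\ge C^{-1}\min\big(1,\ v^{-3/2}/m_n\big).
\end{equation}
When $d\ge cL^{-1/3}$ we have $\eta\ge L^{-1/3}\gamma/C$, and \eqref{eq:m} gives
$$m_{n+1}\le e^{-\eta L/C}m_n+Cv^{-3/2}.$$
Also
$$\frac{v^{-3/2}}{1-e^{-\eta L/C}}\le\frac{C}{c\sqrt L}\Big(\gamma+\frac{\gamma}{\eta L}\Big)\le\frac{C}{cL^{3/4}} .$$
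Consequently $m_{n+1}-m_*\le e^{-\eta L/C}(m_n-m_*)$, for a level $m_*=C/(cL^{3/4})$.

If $d_0\ge cL^{-1/3}$, the first value of $m_n$ is $O(c^{-7/6}+V^{-3/2})$, which we may assume to be at most $m_*$. Otherwise, $\sum\eta\asymp L^{-1/4}$ while $d$ grows from $cL^{-1/3}$ to $cL^{-1/4}$. During this time the initial excess, at most $C\sqrt L/c$, is multiplied by $e^{-L^{3/4}/C}$. In both cases $m_n\le2m_*$ once $d\ge cL^{-1/4}$. Now \eqref{eq:rho} and \eqref{eq:gamma} give the claim.
\end{proof}

Let $v_n$ and $E_n$ be the values of $v$ and $E$ at the beginning of the $n$-th spike.

\begin{lemma}\label{lem:der}
Assume \eqref{eq:range}. Vary an initial point in $\RR$ by a nonzero vector with $|\delta z_0|\le|\delta x_0|$. If $V\le v_n\le LV$, then
$$|\delta\log v_n|=c^{-1/3}\Lambda\,e^{O(L^{3/4})}|\delta x_0|,\qquad |\delta E_n|\le CL\,|\delta\log v_n| .$$
\end{lemma}

\begin{proof}
Write $u=\delta\log v$, $\lambda=\delta E/L$ and $w=\log z$.

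\textbf{Step 1: the entry.} Until $x=0$ we have $\xi\le-c$, $z=O(1/c)$ and $\delta\dot z=\xi\delta z+z\delta x$. Hence, on the plane $x=0$, $|\delta I|\asymp|\delta x_0|$ and $\delta w=O(|\delta x_0|)$.

From there to the entry we use $\xi$ as the independent variable. On this stretch $v\ge v_0/C$ and $\xi^2\ge vL\gg|\dot\xi|$. The quantity $q=z|\xi|/b$ satisfies $\dot q=|\xi|(1-q)+q\dot\xi/\xi$, so $q\asymp1$. We vary the equations $dw/d\xi=(\xi+b/z)/(v-z)$ and $dI/d\xi=-z\partial_xI/(v-z)$ at fixed $\xi$, and get
$$\frac{d\,\delta w}{d\xi}=-\frac b{zv}\big((1+o(1))\delta w+O(|u|)\big),\qquad \frac{d\,\delta I}{d\xi}=O\Big(\frac zv\Big)(|\delta w|+|u|).$$
The initial value of $\delta w$ decays at a rate $\asymp c$ in time $t$, and the remaining part of $\delta w$ is $O(\max|u|)$. Since $\int z\,dt=O(1)$, the change of $\delta I$ is $O(\max|u|)+o(|\delta x_0|)$. But \eqref{eq:I} gives $|u|\asymp c|\delta I|/v^2$, and $c/v_0^2=o(1)$. So at the entry $|u|\asymp c|\delta x_0|/v_0^2$ and $\delta w=O(|u|)$.

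Passing from fixed $\xi$ to fixed $p$ shifts $\xi$ by $O(\sqrt{vL}\,|u|)$. This multiplies $u$ by $1+O(\gamma)$ and changes $\delta w$ by $O(L|u|)$. Therefore, at the entry,
\begin{equation}\label{eq:u0}
|u|\asymp c|\delta x_0|/v_0^2,\qquad \lambda=O(|u|).
\end{equation}

\textbf{Step 2: one cycle.} On spikes, $\partial_EA=O(A/L)$ and $\partial_vA=0$. On flights, $\partial_EA=0$, $v\partial_vA=O(\gamma)$, $\partial_EB=B$ and $v\partial_vB=O(B)$. By \eqref{eq:slow} and \eqref{eq:dg}, the variations at fixed $\vartheta$ satisfy
\begin{align*}
\frac{du}{d\vartheta}&=\big(\tfrac32g+av^{-1/2}+O(\gamma g)\big)A\,u+O(gA)\lambda,\\
\frac{d\lambda}{d\vartheta}&=-B\lambda+O(gA)\lambda+O\big(\gamma A/\sqrt L+B/L\big)u,
\end{align*}
up to coefficients with negligible integrals. At the two changes of independent variable, the endpoint $\pm p_E$ shifts by $O(\sqrt L|\lambda|)$. This changes each of $u$ and $\lambda$ by $O(\eta|\lambda|)$, plus a negligible multiple of $\lambda$.

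Let $r=|\lambda/u|$ at the beginning of a cycle, and suppose that $r\le K$ for a fixed large $K$. Denote the values at the end of the cycle by $u^+,\lambda^+,r^+$. We have $\int gA\asymp\eta$ and $\int A\asymp\sqrt L$. Moreover, the damping gives
$$\int B(\vartheta)\exp\Big(-\int_\vartheta^{\rm end}B\Big)\,d\vartheta=\rho .$$
Variation of constants therefore yields
\begin{align}
u^+/u&=1+\tfrac32\eta+aT+O(\eta r+L^{-1/4}\gamma),\label{eq:uplus}\\
|\lambda^+|&\le(1-\rho)(1+C\eta)|\lambda|+C(\gamma+\rho/L)|u| .\notag
\end{align}
The constant in the second line does not depend on $K$ once $c$ is large. By Lemma~\ref{lem:damp}, both $\eta$ and $L^{-1/4}\gamma$ are $o(\mu)$. Dividing the two estimates, we obtain
\begin{equation}\label{eq:cone}
r^+\le(1-\mu/3)\,r+C(\gamma+\rho/L).
\end{equation}

\textbf{Step 3: all cycles.} The first, incomplete flight preserves \eqref{eq:u0}, by the equations of Step~2. Since $\gamma+\rho/L\le C\mu$, inequality \eqref{eq:cone} keeps $r\le K$ from then on, if $K$ is large. Summing \eqref{eq:cone} gives
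$$\sum\mu r\le3K+C\sum(\gamma+\rho/L)=O(L).$$
By Lemma~\ref{lem:damp}, $\sum\eta r=O(L^{3/4})$. Take logarithms in \eqref{eq:uplus} and sum. With \eqref{eq:sums} and \eqref{eq:u0}, this gives
$$|\delta\log v_n|=\frac{c|\delta x_0|}{v_0^2}\Big(\frac{v_0}{v_n}\Big)^{3/2}\frac{c-av_n}{d_0}\,e^{O(L^{3/4})}.$$
Finally, insert $v_0\asymp c\sqrt a$, $d_0\asymp c\Delta$ and $V\le v_n\le LV$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}.}
\textbf{Step 1: the upper bound.} For an orbit starting in $\RR$, choose $n$ with $V\le v_n\le2V$. At the beginning of a spike $s=-0.3L$, so $\xi$ and $z$ are functions of $v$ and $E$. Lemma~\ref{lem:der} gives
$$|\delta X|+|\delta Y|+|\delta\log Z|\le CL\,|\delta\log v_n|.$$
Apply Lemmas~\ref{lem:der} and~\ref{lem:exit} to the vectors $(1,\pm1)$. We get
\begin{equation}\label{eq:Lip}
\sup_{\RR}\|DP_a\|\le\Lambda e^{CL^{3/4}} .
\end{equation}
If the right side is less than $1$, then $P_a$ is a contraction of the rectangle $\RR$. This proves (2).

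By Liouville's formula, on $\II_a$,
$$\det DP_a=\frac{x_0}{\pi_xP_a}\exp\int(a+\xi)\,dt,\qquad \int\xi\,dt=O(1)-\int\frac bz\,dt\le-\frac cC .$$
The return time is $O(L)$, so $|\det DP_a|<1$. Every ergodic measure thus has at most one positive Lyapunov exponent. Ruelle's inequality \cite{Ru} bounds its entropy by the sum of its positive exponents. The variational principle and \eqref{eq:Lip} now give the upper bound in (1).

\textbf{Step 2: the last bounce.} Consider an orbit from $\RR$ while $c^{2/3}/2\le v\le2V$. There $\dot v=-(1+o(1))c$. If $E\le L/2$, then $b/z\le bc^{1/2}/v$, and \eqref{eq:E} gives $\dot E\ge-2|\dot v|/v$. Since $E\ge0.9L$ initially, we have $E\ge L/3$ throughout this range.

Hence all zeros of $\xi$ in this range are transversal. At a zero where $\xi$ increases, which we call an \emph{upward zero}, $\zeta\le Cc^{-1/3}$. Between two upward zeros, $X$ has a positive maximum. At that maximum $\zeta=1$, so $X^2=2Y(E-1)\ge L/4$. Since $X'\le2\sqrt L$, reaching it takes $\tau$-time at least $1/4$. The range therefore contains $O(\sqrt L)$ upward zeros.

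Suppose that an upward zero occurs at $Y=k$, where $k\in\{1,2\}$. Afterwards $X'\le Y$, so $\int\max(X,0)\,d\tau=O(1)$. Thus $Z$ stays $O(c^{-1/3})$ up to the moment $t_2$ of Lemma~\ref{lem:exit}, and $\int z\,dt=o(c^{1/3})$ up to the return. By \eqref{eq:I}, the return point has abscissa
\begin{equation}\label{eq:values}
x_*-\tfrac12\kappa k^2c^{1/3}+o(c^{1/3}).
\end{equation}

\textbf{Step 3: sweeping the phase.} Assume that $\Lambda\ge e^{CL^{3/4}}$ with $C$ large. Then $\Delta$ is small and $v_0\asymp c$. Fix $z_0=b/(2c)$ and vary $x_0$. Let $\nu_j(x_0)$ be the value of $v$ at the $j$-th upward zero of $\xi$. If $v$ falls to $c^{2/3}/2$ before that zero, put $\nu_j=c^{2/3}/2$. By transversality, $\nu_j$ is continuous.

Take $x'$ in the interval
$$J=[x_*-\tfrac32\kappa c^{1/3},\ x_*-\kappa c^{1/3}],$$
and choose $n$ with $V\le v_n(x')\le2V$. Move $x_0$ away from $x'$ in the direction in which $v_n$ increases. By Lemma~\ref{lem:der}, we reach a point $x''$ with $v_n(x'')=LV$ within the distance
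$$\ell=c^{1/3}\Lambda^{-1}e^{C'L^{3/4}},$$
where $C'$ depends only on $b$.

Put $j=n+\lfloor L\rfloor$. By Step~2, $\nu_j(x')=c^{2/3}/2$. On the other hand, $\gamma=O(L^{-7/4})$ for $v\asymp LV$, so $L$ further cycles starting from $v=LV$ change $v$ only by a factor $1+o(1)$. Thus $\nu_j(x'')\ge V$. Between $x'$ and $x''$, the function $\nu_j$ takes both values $c^{2/3}$ and $2c^{2/3}$. So $\pi_xP_a$ takes both values \eqref{eq:values}, and these lie on opposite sides of $J$, at distance $\asymp c^{1/3}$ from it.

\textbf{Step 4: covering relations.} We recall the criterion of \cite{Z,ZG}. Let $J_i$ be disjoint closed intervals and $N_i=J_i\times[0,b/c]$. Say that $N_i$ \emph{covers} $N_j$ if $P_a(N_i)\subset\mathbb R\times(0,b/c)$ and the two vertical edges of $N_i$ are mapped strictly to opposite sides of $N_j$. Then every bi-infinite path in the covering graph is followed by an orbit, and every periodic path by a periodic orbit of the same period.

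If the constant in the theorem is large enough, $J$ contains $N$ disjoint intervals of length $2\ell$. By Step~3, each of them contains an interval $J_i$ whose endpoints are mapped to the two values \eqref{eq:values}. Since $\Lambda\le Cc^{1/2}$, estimate \eqref{eq:Lip} shows that $\pi_xP_a$ varies by $o(1)$ along a vertical edge. Hence every $N_i$ covers every $N_j$. This proves (3), and with it the lower bound in (1). \qed

\subsection{Proof of Theorem~\ref{thm:flow}.}
The approach and the exit take time $O(1)$. By \eqref{eq:sums} and $d_0\asymp c\Delta$, the return time on $\RR$ is
$$a^{-1}\log(1/\Delta)+O(1)=a_*^{-1}\log(1/\Delta)+O(1).$$
Abramov's formula \cite{Ab} says that the entropy of an invariant measure of the flow is that of the induced measure divided by the mean return time. By the variational principle, $h_{\rm flow}$ lies between $h$ divided by the largest return time and $h$ divided by the smallest one.

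If $\Delta\ge c^{-1/7}$, then $h=0$ by Theorem~\ref{thm:law}(2), in agreement with the formula. Otherwise the return time is $\asymp L$, and the formula follows from Theorem~\ref{thm:law}(1). \qed

\subsection{Proof of Theorem~\ref{thm:mono}.}
On the stated interval of parameters, $\Lambda\le Cc^{-\epsilon/4}$. So $h=0$ there, by Theorem~\ref{thm:law}(2).

Now let $a=a_1$. Replace the coordinate $x_0$ by $U$, where
$$\kappa|x_0|=c+\tfrac12c^{1/3}k^2,\qquad U=\tfrac23k^3+\log(4\pi b/c).$$
Bounded $U$ corresponds to $k=k_0+O(k_0^{-2})$ and to points of $\TT_a$. We claim that, uniformly for bounded $U$ and $0\le z_0\le b/c$, the map $P_a$ sends $U$ to
\begin{equation}\label{eq:ricker}
U+4-e^U+o(1).
\end{equation}
The limit is the Ricker map \cite{Ri} in a logarithmic coordinate.

Use the variables of \eqref{eq:inner}, with $\tau=0$ when the linear orbit crosses the positive $x$-axis. Before $\tau=-2k$ we have $z\le C$. For $|\tau|\le2k$, put
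$$F(\tau)=\frac{k^2\tau}2-\frac{\tau^3}6,\qquad M(\tau)=\int_{-2k}^\tau Z .$$
Variation of constants in the equations for $x$ and $y$ gives
\begin{equation}\label{eq:XF}
X=F'(\tau)-(1+o(1))M(\tau)+O(c^{-1/4}).
\end{equation}
Let $Z_0$ solve $Z_0'=F'Z_0+b/c$ with the same initial value as $Z$ at $\tau=-2k$. This initial value is $O(c^{-2/3})$, and $F\le F(-2k)$ on $[-2k,2k]$. Hence
$$Z_0(\tau)=\frac bc\int_{-2k}^\tau e^{F(\tau)-F(\sigma)}\,d\sigma+O(c^{-2/3}).$$
For $\sigma\le\tau$, the exponent has its unique maximum $\frac23k^3$ at $(\sigma,\tau)=(-k,k)$, where $|F''|=k$ in both variables. Laplace's method gives
$$\int_{-2k}^{2k}Z_0\,d\tau=(1+o(1))\,\frac bc\,\frac{2\pi}k\,e^{2k^3/3}=(1+o(1))\frac{e^U}{2k}.$$
All but a fraction $o(1)$ of this integral comes from $|\tau-k|\le1$.

Since $M\ge0$, formula \eqref{eq:XF} gives $Z\le(1+o(1))Z_0$. Thus $M=O(1/k)$ throughout, and $M=o(1/k)$ for $\tau\le k-1$. It follows that $\int_{-2k}^{k+1}M=o(1)$, and then that $Z=(1+o(1))Z_0$ for $\tau\le k+1$. Therefore $M(2k)=(1+o(1))e^U/(2k)$. After $\tau=2k$ we again have $\xi<0$ and $z\le C$.

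By \eqref{eq:I}, the turn lowers $I$ by $(1+o(1))c^{1/3}M(2k)$. The next turn begins with $I$ multiplied by $\kappa^2=1+\pi a_1+O(a_1^2)$. So $k^2/2$ changes by
$$\frac2{k_0}-\frac{e^U}{2k_0}+o(1/k_0).$$
Since $dU/d(k^2/2)=2k$, this proves \eqref{eq:ricker}.

The function $f(U)=U+4-e^U$ satisfies
$$f(-4)<0,\qquad f(\pm0.1)>2.9,\qquad f(2.4)<-4.5 .$$
Let $N_1$ and $N_2$ be the rectangles over $U\in[-4,-0.1]$ and $U\in[0.1,2.4]$. For large $c$, the rectangle $N_1$ covers $N_2$, and $N_2$ covers both. The transition matrix has spectral radius $(1+\sqrt5)/2$, which gives the bound on $h(a_1)$.

Finally, $a_1<c^{-2/3}$. Both $h$ and $h_{\rm flow}$ are positive at $a_1$, vanish on the stated interval, and are positive again at the right end of \eqref{eq:range}. \qed

\section{Conclusions}

For large $c$, the single number $\Lambda=c^{-1/6}a^{-1/4}(a_*-a)^{-1}$ governs the entropy of the R\"ossler attractor over the range \eqref{eq:range}. The mechanism proposed in \cite{WSB} does produce attractors with arbitrarily many branches and arbitrarily large entropy of the return map. The new branches arise from a slow passage near the outer equilibrium. That passage also lengthens the return time, which is why the entropy of the flow has a finite limit. Away from the two ends of the parameter range, the return map contracts and the entropy vanishes.

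The results are asymptotic. The threshold $c_0(b)$ is not explicit, and the small exponent $1/6$ suggests that it is very large. In particular, we do not decide whether the entropy is monotone for $b=0.2$ and $c=15$. We also make no claim for $a>a_*-c^{-2/3}L^3$, where the attractor is expected to break up.

\end{document}
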